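\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G_2}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Isometries of subsets of the symmetrized bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any subset of the unit disc that cannot be covered by countably many
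rectifiable curves. We show that every distance-preserving map from $E$ into the
symmetrized bidisc $\GG$ extends to a complex geodesic, up to conjugation.
We also show that a map from a connected real hypersurface of $\GG$ into $\GG$
that preserves the Kobayashi distance, or is $C^1$ and preserves the
Kobayashi--Royden metric, extends to an automorphism or an anti-automorphism.
For the distance, this remains true, off a real algebraic surface, on every set
that is not itself contained in such a surface. Examples show that the dimension
bounds cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Put $\pi(\lambda,\mu)=(\lambda+\mu,\lambda\mu)$. The domain
\[
 \GG=\pi(\DD^2)\subset\CC^2
\]
is called the symmetrized bidisc. The conclusion of Lempert's theorem holds in it
\cite{AY,Costara}. Let $k$ be its Kobayashi distance and $\kappa$ its
Kobayashi--Royden metric, and let $\rho$ be the distance on $\DD$ given by
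$|v|/(1-|\lambda|^2)$. An \emph{isometry} from a subset of $\DD$ or $\GG$ into
$\GG$ is a map that preserves these ambient distances. A \emph{complex geodesic}
is a holomorphic isometry $\DD\to\GG$.

Isometric discs are holomorphic or anti-holomorphic in smooth strongly convex
domains \cite{GS}, and in strictly convex domains and Teichm\"uller spaces
\cite{Ant}. For recent results on isometries between other two-dimensional
manifolds see \cite{EdD,Gupta} and the work of Chavan and Zwonek quoted there.
In $\GG$, Edigarian treated $C^1$ infinitesimal isometries of the disc in
\cite{Ed1}, and arbitrary isometries of connected open subsets of the disc in
\cite[Theorem~1]{Ed2}. Our first result needs neither openness nor connectedness,
and it extends the map to the whole disc.

\begin{theorem}\label{thm:disc}
Suppose that $E\subset\DD$ cannot be covered by countably many rectifiable
curves, and let $f:E\to\GG$ be an isometry. Then there is a complex geodesic
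$\varphi$ such that either $f(\lambda)=\varphi(\lambda)$ for all $\lambda\in E$,
or $f(\lambda)=\varphi(\overline\lambda)$ for all $\lambda\in E$.
\end{theorem}

This applies to every set of Hausdorff dimension greater than one. In contrast,
every sufficiently small piece of a Lipschitz graph, unless it lies on a
hyperbolic line, has an isometry into $\GG$ that is not of this form
(Section~\ref{sec:examples}).

Next we consider subsets of $\GG$. Let $\cG$ be the group generated by
$\Aut(\GG)$ and $\sigma(s,p)=(\overline s,\overline p)$; its elements are the
automorphisms and the anti-automorphisms. The following statement was proved in
\cite[Theorem~2]{Ed2} when $V$ is an open part of a three-dimensional orbit of
$\Aut(\GG)$. We prove it for all hypersurfaces.

\begin{theorem}\label{thm:hyper}
Let $V\subset\GG$ be a connected $C^1$ submanifold of real dimension at least
three. For a map $f:V\to\GG$ the following are equivalent:
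\begin{enumerate}
\item[(a)] $f$ is $C^1$ and $\kappa(f(z);df_zv)=\kappa(z;v)$ for all $z\in V$,
$v\in T_zV$;
\item[(b)] $f$ is an isometry;
\item[(c)] $f=\gamma|_V$ for some $\gamma\in\cG$.
\end{enumerate}
\end{theorem}

For the distance no manifold structure is needed. Call a subset of
$\CC^2=\RR^4$ \emph{thin} if it is contained in a real algebraic set of dimension
at most two.

\begin{theorem}\label{thm:sets}
Suppose that $E\subset\GG$ is not thin, and let $f:E\to\GG$ be an isometry. Then
there is a unique $\gamma\in\cG$ such that $\{z\in E:f(z)\ne\gamma(z)\}$ is thin.
If $E$ is not contained in a real algebraic set of dimension at most three, then
$f=\gamma|_E$.
\end{theorem}

The two assertions apply, respectively, to all sets of Hausdorff dimension
greater than two and greater than three. They also apply to very small sets. For
instance, $t,e^t,e^{t^2},e^{t^3}$ are algebraically independent, so every
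isometry of the convergent sequence
\[
 \tfrac1{10}\bigl(t+ie^{t},\,e^{t^2}+ie^{t^3}\bigr),\qquad t=1,\tfrac12,\tfrac13,\dots,
\]
into $\GG$ extends to an element of $\cG$.

The proofs in \cite{Ed2} use Rademacher's theorem, holomorphic chains and the
Myers--Steenrod theorem, which are not available on such sets. We use instead
that $\tanh k$ is semialgebraic. This lets us enlarge the graph of $f$ to an
analytic manifold, on which distances are known to be preserved only between two
open pieces. The differentials of the distance then sweep out part of an
algebraic torus in the cotangent space, and this determines the map. The ideas
taken from \cite{Ed1,Ed2} are indicated at Lemmas~\ref{lem:plane}
and~\ref{lem:linear}.

\section{Basic formulas}

For $\omega\in\TT=\partial\DD$ put $\Phi_\omega(s,p)=(2\omega p-s)/(2-\omega s)$.
We use the following results of \cite{AY,Costara}. First,
\begin{equation}\label{eq:max}
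 k(z,w)=\max_{\omega\in\TT}\rho(\Phi_\omega(z),\Phi_\omega(w)),\qquad
 \kappa(z;v)=\max_{\omega\in\TT}\frac{|d\Phi_\omega(z)v|}{1-|\Phi_\omega(z)|^2}.
\end{equation}
Second, if $k(z_1,z_2)=\rho(\lambda_1,\lambda_2)$, then some complex geodesic
maps $\lambda_j$ to $z_j$, $j=1,2$. From \eqref{eq:max} we get
\begin{equation}\label{eq:secant}
 k(z_n,z)/t_n\to\kappa(z;v)\quad\text{whenever }t_n\downarrow0
 \text{ and }(z_n-z)/t_n\to v.
\end{equation}

The automorphisms of $\GG$ are the maps
$\pi(\lambda,\mu)\mapsto\pi(m(\lambda),m(\mu))$ with $m\in\Aut(\DD)$ \cite{JP}.
The identity
\begin{equation}\label{eq:mean}
 \frac{1-\omega\Phi_\omega}{1+\omega\Phi_\omega}\bigl(\pi(\lambda,\mu)\bigr)
 =\frac12\left(\frac{1+\omega\lambda}{1-\omega\lambda}
 +\frac{1+\omega\mu}{1-\omega\mu}\right)
\end{equation}
shows that $\cG$ permutes the functions $\Phi_\omega$, up to isometries of $\DD$.
Hence the notions introduced below are $\cG$-invariant. A real three-dimensional
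subspace of $\CC^2$ contains a complex line and spans $\CC^2$. By Cartan's
uniqueness theorem, an element of $\cG$ is therefore determined by its value at a
point and its differential on such a subspace. In particular, it is determined by
its restriction to any piece of a hypersurface.

Let $\cR=\{s^2=4p\}\cap\GG$ be the royal variety, and put $x_r=(0,r)$. Each
$z\in\GG$ lies in the orbit of $x_r$ for a unique $r=r(z)\in[0,1)$. The function
$r$ is continuous and vanishes exactly on $\cR$. The images of
$D_0=\{0\}\times\DD$ under $\cG$ are the \emph{flat discs}
$\{(\beta+\overline\beta p,p):p\in\DD\}$, $\beta\in\DD$. They are images of
complex geodesics and form a real analytic foliation of $\GG$. A real
three-dimensional subspace of $T_z\GG$ is called \emph{flat} if it contains the
tangent line of the flat disc through $z$. At $x_r$ this line is
$\{0\}\times\CC$, and we call its vectors \emph{vertical}.

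For $z\in\GG$ let $\cT_z$ be the set of real covectors
\[
 \xi_{\eta,\omega}(v)=\Re\frac{\eta\,d\Phi_\omega(z)v}{1-|\Phi_\omega(z)|^2},
 \qquad \eta,\omega\in\TT.
\]
Thus $\kappa(z;v)=\max_{\xi\in\cT_z}\xi(v)$. At $x_r$, $0<r<1$, we give the
vector $(1-r^2)(2a,b)$ the coordinates $(a,b)$ and rename $\eta\omega$ as $\eta$.
Then $\xi_{\eta,\omega}=\Re(\eta L_\omega)$ and $\kappa(x_r;\cdot)=N_r$, where
\begin{equation}\label{eq:norm}
 L_\omega(a,b)=b+a\,e(\omega),\qquad e(\omega)=r\omega-\omega^{-1},\qquad
 N_r=\max_{\omega\in\TT}|L_\omega|.
\end{equation}
The map $e$ embeds $\TT$ as an ellipse. Hence, for $z\notin\cR$, the map
$(\eta,\omega)\mapsto\xi_{\eta,\omega}$ is an analytic embedding of $\TT^2$, and
its image $\cT_z$ is a compact real algebraic set. If $v$ is not vertical, then
$|L_\omega v|^2$ is a trigonometric polynomial of degree exactly two. It has at
most four critical points and attains its maximum at most twice.

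Let $z\ne w$. We call $\omega$ \emph{extremal} for $(z,w)$ if it gives the first
maximum in \eqref{eq:max}. The differential at $z$ of
$\rho(\Phi_\omega(\cdot),\Phi_\omega(w))$ is then called an \emph{extremal
covector} of $(z,w)$. It equals $\xi_{\eta,\omega}\in\cT_z$, where $\eta$ records
the direction from $\Phi_\omega(z)$ to $\Phi_\omega(w)$. This function touches
$k(\cdot,w)$ from below at $z$. So if the restriction of $k(\cdot,w)$ to a
submanifold $S$ is differentiable at $z\in S$, its differential is the
restriction to $T_zS$ of any extremal covector.

Finally, for $\omega=e^{i\theta}$ put
\[
 \Psi_\omega=\frac{\partial\Phi_\omega}{\partial\theta}
 =i\omega\frac{4p-s^2}{(2-\omega s)^2}.
\]
With $\zeta=\Phi_\omega$ and $g=-i\Psi_\omega$ we have
$(1+\omega g)(2-\omega s)=2(1+\omega\zeta)\ne0$ and
\begin{equation}\label{eq:inverse}
 s=\frac{2(g-\zeta)}{1+\omega g},\qquad 2\omega p=s+\zeta(2-\omega s).
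\end{equation}
Thus $(\Phi_\omega,\Psi_\omega)$ is a global coordinate system on $\GG$ with a
rational inverse.

\begin{lemma}\label{lem:surfaces}
Let $w\ne w'$ be points of $\GG$, and let $S\subset\GG$ be a $C^1$ submanifold of
dimension at least three.
\begin{enumerate}
\item[(i)] If $w\notin\cR$ and $\xi\in\cT_w$, then the points $z$ for which $\xi$
is an extremal covector of $(w,z)$ lie on a smooth real surface.
\item[(ii)] The equation $\Phi_\omega(w)=\Phi_\omega(w')$ has at most two
solutions $\omega$. For each of them there are a hyperbolic line $\ell$ and a
smooth real surface $\Sigma$ such that $\Phi_\omega(z)\in\ell$ and $z\in\Sigma$
whenever $\omega$ is extremal for both $(z,w)$ and $(z,w')$.
\item[(iii)] The points $z\in S$ for which $k(z,w)=k(z,w')$ and the pairs
$(z,w)$, $(z,w')$ have a common extremal covector form a null set in $S$.
\item[(iv)] There is no infinite set of points $w_j$ for which the functions
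$k(\cdot,w_j)|_S$ all coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\omega$ and choose $m\in\Aut(\DD)$ with $m(\Phi_\omega(w))=0$. The functions
$\Phi=m\circ\Phi_\omega$ and $\Psi=(m'\circ\Phi_\omega)\Psi_\omega$ are again
global coordinates. If $\omega$ is extremal for $(z,w)$, then $\Phi(z)\ne0$, and
the vanishing of the $\theta$-derivative in \eqref{eq:max} reads
\begin{equation}\label{eq:stationary}
 \Re\Bigl[\overline{\Phi(z)}\bigl(\Psi(z)-(1-|\Phi(z)|^2)\Psi(w)\bigr)\Bigr]=0.
\end{equation}
If moreover $\Phi(z)\in\RR u$, where $|u|=1$, then $z$ lies on the smooth surface
\[
 \Im(\overline u\Phi)=0,\qquad
 \Re(\overline u\Psi)=(1-|\Phi|^2)\Re(\overline u\Psi(w)).
\]
This proves (i), since $\xi$ determines $\omega$ and the line $\RR u$.

For $w=(s,p)$ and $w'=(s',p')$, the equation in (ii) is
\[
 (ps'-p's)\omega^2-2(p-p')\omega+(s-s')=0,
\]
which is nontrivial. For a solution $\omega$ we have $\Psi(w)\ne\Psi(w')$.
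Subtracting the equations \eqref{eq:stationary} for $w$ and $w'$ gives
$\Re[\overline{\Phi(z)}(\Psi(w)-\Psi(w'))]=0$. So $\Phi(z)$ lies on a fixed line
$\RR u$, and (ii) follows.

In (iii) we may assume that $z\notin\cR$. The common covector determines $\omega$
and $\eta$. Hence $\Phi_\omega(w)$ and $\Phi_\omega(w')$ lie at the same distance
and in the same direction from $\Phi_\omega(z)$. They are equal, and (ii) applies.

Suppose that $w_1,w_2,\dots$ violate (iv). The common function is locally
Lipschitz. So for almost every $z\in S\setminus\cR$ the extremal covectors of all
the pairs $(z,w_j)$ have the same restriction to $T_zS$. They lie on an affine
line, which meets the compact algebraic set $\cT_z$ in finitely many points.
Two of them therefore coincide. This contradicts (iii), as there are only
countably many pairs of indices.
\end{proof}

\begin{lemma}\label{lem:point}
Let $\varphi$ be a complex geodesic, $w\in\GG$ and $\mu\in\DD$. If
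$k(\varphi(\lambda),w)=\rho(\lambda,\mu)$ for all $\lambda$ in a nonempty open
set, then $w=\varphi(\mu)$.
\end{lemma}

\begin{proof}
Take $\lambda\ne\mu$ in this set, let $\omega$ be extremal for
$(\varphi(\lambda),w)$, and put $g=\Phi_\omega\circ\varphi$. The function
$\rho(g(\cdot),\Phi_\omega(w))$ touches $\rho(\cdot,\mu)$ from below at
$\lambda$, so the two have the same gradient there. By the Schwarz--Pick lemma
$g\in\Aut(\DD)$, and then $g^{-1}(\Phi_\omega(w))=\mu$. Thus
$\Phi_\omega(w)=\Phi_\omega(\varphi(\mu))$, and $\omega$ is also extremal for
$(\varphi(\lambda),\varphi(\mu))$. If $w\ne\varphi(\mu)$,
Lemma~\ref{lem:surfaces}(ii) confines $\lambda$ to two hyperbolic lines, which is
absurd.
\end{proof}

The next lemma is the pointwise statement of \cite{Ed1} that is used in
\cite{Ed2}. We include a proof.

\begin{lemma}\label{lem:plane}
Let $0<r<1$ and $X,Y\in\CC^2$. If $N_r(vX+\overline vY)=|v|$ for all $v\in\CC$,
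then $X=0$ or $Y=0$.
\end{lemma}

\begin{proof}
We have $N_r(X+\zeta Y)=1$ for all $\zeta\in\TT$. Hence
$|L_\omega X|+|L_\omega Y|\le1$ on $\TT$. If $\Omega$ is the set where equality
holds, then for each $\zeta$ some $\omega\in\Omega$ satisfies
$|L_\omega X+\zeta L_\omega Y|=1$.

Suppose that $\Omega$ is finite. Then one $\omega_0$ serves two values of
$\zeta$, so that, say, $L_{\omega_0}Y=0$ and $|L_{\omega_0}X|=1$. It follows that
$|L_\omega Y|\le1-|L_\omega X|=O(|\omega-\omega_0|^2)$. Since
$e'(\omega_0)\ne0$, this forces $Y=0$.

Suppose that $\Omega$ is infinite and $X,Y\ne0$. Consider the Laurent polynomial
$t=(1+|L_\omega Y|^2-|L_\omega X|^2)/2$. The identities $|L_\omega Y|^2=t^2$ and
$|L_\omega X|^2=(1-t)^2$ hold on $\Omega$, hence identically. If one of $X,Y$ is
vertical, then $t$ is constant and both are vertical. Otherwise
$\omega L_\omega Y$ has two zeros $\omega_1,\omega_2$, with
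$\omega_1\omega_2=-1/r$. The zeros
$\omega_1,\omega_2,1/\overline\omega_1,1/\overline\omega_2$ of $t^2$ must
coincide in pairs, and $|\omega_1\omega_2|\ne1$, so $\omega_1=\omega_2$. Thus
$\omega L_\omega Y$ is a multiple of $(1\pm i\sqrt r\,\omega)^2$, and the same
holds for $X$. In all cases $L_\omega X/L_\omega Y$ is a nonzero constant times
\[
 \left(\frac{1+i\sqrt r\,\omega}{1-i\sqrt r\,\omega}\right)^{j},
 \qquad j\in\{0,2,-2\}.
\]
On $\TT$ this function omits a ray $\zeta\RR_+$ with $\zeta\in\TT$. Then
$|L_\omega X+\zeta L_\omega Y|<1$ for every $\omega\in\TT$, a contradiction.
\end{proof}

For $W=\CC\times i\RR$ the following lemma is proved in \cite[Section~4]{Ed2}. As
there, we recognize the vertical vectors by the way the norm fails to be smooth
at them.

\begin{lemma}\label{lem:linear}
Let $r,q\in(0,1)$, let $W\subset\CC^2$ be a real subspace of dimension at least
three, and let $A:W\to\CC^2$ be real linear with $N_q\circ A=N_r$. Then $q=r$,
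and $A(a,b)=\tau(\pm a,b)$ or $A(a,b)=\tau(\pm\overline a,\overline b)$ for some
$\tau\in\TT$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plane}, $A$ is complex-linear or conjugate-linear on each
complex line in $W$. If $W=\CC^2$, the type is the same on all lines, by
connectedness, and $A$ is determined by its restriction to a hyperplane. So let
$\dim W=3$. After composing with $\sigma$ we may assume that $A$ maps $W\cap iW$
complex-linearly onto $W'\cap iW'$, where $W'=A(W)$.

Put $H_r(a)=\max_\omega\Re(a\,e(\omega))=|ra-\overline a|$. For $\eta\in\TT$,
\begin{equation}\label{eq:limit}
 \lim_{t\to+\infty}\bigl(N_r(a,b+t\overline\eta)-t\bigr)=H_r(\eta a)+\Re(\eta b).
\end{equation}
Since $H_r(\eta a)^2=(1+r^2)|a|^2-2r\Re(\eta^2a^2)$ and $r/(1+r^2)$ is increasing,
for $a\ne0$ we have
\begin{equation}\label{eq:H}
 H_r(\eta a)=H_q(\eta a')\text{ for all }\eta\in\TT
 \quad\Longrightarrow\quad q=r,\ a'=\pm a.
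\end{equation}

For $0\ne v\in W$ let $d(v)$ be the dimension of the subdifferential of $N_r|_W$
at $v$. It is preserved by $A$. The subdifferential is the convex hull of the
restrictions of those $\xi_{\eta,\omega}$ for which
$\xi_{\eta,\omega}(v)=N_r(v)$. If $v$ is not vertical, there are at most two of
them, so $d(v)\le1$. If $v$ is vertical, then $\eta$ is fixed and $\omega$ is
arbitrary, so $d(v)$ is the rank of $(a,b)\mapsto a$ on $W$. This rank is one if
$W$ is flat and two otherwise. Hence $W$ and $W'$ are both flat or both nonflat,
and in the second case $A$ maps vertical vectors to vertical vectors.

In the flat case $W=\RR a_0\times\CC$. After multiplying $A$ by a unimodular
constant, we have $A(0,b)=(0,b)$. Write $A(a_0,0)=(a_1,b_1)$. Applying
\eqref{eq:limit} to $\pm(a_0,0)$ gives
$H_r(\eta a_0)=H_q(\eta a_1)\pm\Re(\eta b_1)$ for both signs. So $b_1=0$, and
\eqref{eq:H} finishes the proof.

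In the nonflat case we multiply $W$ and $W'$ by unimodular constants so that
$(0,1)\in W$ and $A(0,1)=(0,1)$. Then, for some $\alpha,\alpha',c\in\CC$,
\[
 W=\{(a,\alpha a+t):a\in\CC,\ t\in\RR\},\qquad
 A(a,\alpha a+t)=(ca,\alpha'ca+t).
\]
By \eqref{eq:limit}, $H_r(a)+\Re(\alpha a)=H_q(ca)+\Re(\alpha'ca)$ for all $a$.
The odd part gives $\alpha=\alpha'c$. The even part and \eqref{eq:H} give $q=r$
and $c=\pm1$.
\end{proof}

We need some standard facts of real algebraic geometry \cite{BCR}. \emph{Nash}
means semialgebraic and real analytic. A semialgebraic set is a finite union of
connected Nash manifolds, and it has the same dimension as its Zariski closure. A
semialgebraic map on a Nash manifold is Nash on a dense open subset, and a
semialgebraic family of nonempty sets has a semialgebraic selection. By
\eqref{eq:max} and the Tarski--Seidenberg theorem, $\tanh k$ and $\kappa$ are
semialgebraic.

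Let $\cI$ be a family of subsets of $\DD\times\GG$, or of $\GG\times\GG$, which
contains $\varnothing$ and is closed under taking subsets and finite unions. A
\emph{hull} of a set $\Gamma\notin\cI$ is a connected Nash submanifold $Z$ of the
least possible dimension such that $\Gamma\cap Z\notin\cI$. Hulls exist, because
the whole product has the last property.

\begin{lemma}\label{lem:hull}
Let $Z$ and $Z'$ be hulls of $\Gamma$ and $\Gamma'$.
\begin{enumerate}
\item[(i)] A semialgebraic set $Y\subset Z$ with $\Gamma\cap Y\notin\cI$ has an
interior point in $Z$.
\item[(ii)] A semialgebraic set $R\subset Z\times Z'$ containing
$(\Gamma\cap Z)\times(\Gamma'\cap Z')$ has an interior point in $Z\times Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ had no interior point, it would be a finite union of connected Nash
manifolds of smaller dimension, and so $\Gamma\cap Y\in\cI$. For (ii), let $Y$ be
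the semialgebraic set of those $x\in Z$ over which the fibre of $R$ has an
interior point in $Z'$. By (i) for $Z'$, it contains $\Gamma\cap Z$. By (i) for
$Z$, it has an interior point. Thus $\dim R=\dim Z+\dim Z'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:disc}}

Call a subset of $\DD$ \emph{small} if it is covered by countably many
rectifiable curves. Semialgebraic sets without interior are small. The proof has
three steps.

\step{1}{After composing $f$ with an isometry of $\DD$, we have
$\Phi_\omega(f(\lambda))=\lambda$ for some $\omega\in\TT$ and all $\lambda$ in a
set $E_1\subset E$ that is not small.}

Let $P,Q$ be the projections of $\DD\times\GG$ onto its factors, and let $\cI$
consist of the sets whose image under $P$ is small. Let $Z$ be a hull of the
graph $\Gamma$ of $f$. Since $P(Z)$ is not small, the generic rank of $P|_Z$ is
two. By Lemma~\ref{lem:hull}(ii) there are nonempty open sets $Z_1,Z_2\subset Z$
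with
\[
 k(Qx,Qy)=\rho(Px,Py),\qquad x\in Z_1,\ y\in Z_2.
\]
We may assume that $P$ and $Q$ have their generic ranks on $Z_1\cup Z_2$.

If $Q$ were not an immersion there, it would be constant on an arc in $Z_1$, and
$P$ would be injective on that arc. Two distinct points of $\DD$ would then be
equidistant from every point of the open set $P(Z_2)$, which is impossible. So $Q$ is
an immersion on $Z_1\cup Z_2$. If $\dim Z\ge3$, then $P$ is constant on an arc in
$Z_1$. The images under $Q$ of the points of this arc all have the same distance
function on $Q(Z_2)$, contrary to Lemma~\ref{lem:surfaces}(iv). Hence $\dim Z=2$.

We now use the classical theorem on contingents \cite[Chapter~IX]{Saks}. For all
$x\in\Gamma\cap Z$ outside a countable union of rectifiable curves, every nonzero
$v\in T_xZ$ is a limit of vectors $(x_n-x)/t_n$ with $x_n\in\Gamma\cap Z$ and
$t_n\downarrow0$. Indeed, work in a chart. If some direction is missed at $x$,
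then $\Gamma\cap Z$ avoids $x+K$ for one of countably many open sectors $K$ with
vertex $0$. For fixed $K$, such points $x$ lie locally on a Lipschitz graph.

At the remaining points, \eqref{eq:secant} gives
\[
 \kappa(Qx;dQ\,v)=\frac{|dP\,v|}{1-|Px|^2},\qquad v\in T_xZ.
\]
This condition on $x$ is semialgebraic, so by Lemma~\ref{lem:hull}(i) it holds on
a nonempty open subset of $Z$. It implies that $dP$ is injective. Thus $Z$
contains the graph of an analytic infinitesimal isometry $h:U\to\GG$, where $U$
is a small disc. We may assume that $h(U)$ is either disjoint from $\cR$ or
contained in $\cR$. Then $dh$ is complex-linear or conjugate-linear at each
point. In the first case this is Lemma~\ref{lem:plane}. In the second case it
holds because $dh$ is a similarity onto a complex line. Since $dh$ never
vanishes, after replacing $f(\lambda)$ by $f(\overline\lambda)$ if necessary, $h$
is holomorphic.

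Fix $\lambda_0\in U$ and choose $\omega$ giving the second maximum in
\eqref{eq:max} for the vector $h'(\lambda_0)$. Put $g=\Phi_\omega\circ h$ and
$u=\log\bigl(|g'|(1-|\lambda|^2)/(1-|g|^2)\bigr)$. Then $u\le0=u(\lambda_0)$, and
near $\lambda_0$
\[
 \Delta u=\frac{4(e^{2u}-1)}{(1-|\lambda|^2)^2}\ge\frac{8u}{(1-|\lambda|^2)^2}.
\]
The strong maximum principle gives $u=0$ near $\lambda_0$; this is Heins' form of
the Ahlfors lemma \cite{Heins}. So $g$ is the restriction of some
$m\in\Aut(\DD)$. The identity $\Phi_\omega\circ Q=m\circ P$ holds on an open
subset of $Z$, hence on $Z$. Thus $\Phi_\omega\circ f=m$ on $P(\Gamma\cap Z)$,
and it remains to replace $f$ by $f\circ m^{-1}$.

\step{2}{On $E_1$ the map $f$ agrees with a rational complex geodesic $\varphi$.}

Regard $X=\Psi_\omega\circ f$ as a vector field on $E_1$. The number $\omega$ is
extremal for every pair of distinct points of $f(E_1)$, so the
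$\theta$-derivative in \eqref{eq:max} vanishes at $\omega$. This means that for
distinct $\lambda,\mu\in E_1$ the vectors $X(\lambda)$ and $X(\mu)$ have equal
hyperbolic components along the oriented line through $\lambda$ and $\mu$. The
Killing fields
\begin{equation}\label{eq:killing}
 Y(\lambda)=c+it\lambda-\overline c\lambda^2,\qquad c\in\CC,\ t\in\RR,
\end{equation}
have the same property. We now argue as for the infinitesimal rigidity of a
complete framework.

Choose $\lambda_1,\lambda_2,\lambda_3\in E_1$ not on one hyperbolic line. A
nonzero field \eqref{eq:killing} has at most one zero in $\DD$. By counting
dimensions, exactly one of these fields, $Y$, agrees with $X$ at $\lambda_1$ and
$\lambda_2$. At a point of $E_1$ off the line through $\lambda_1,\lambda_2$, the
vector $X-Y$ is orthogonal to two independent directions, so it vanishes. For the
points of that line we use $\lambda_1$ and $\lambda_3$ instead. Hence $X=Y$ on
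$E_1$.

Let $\varphi$ be a complex geodesic with $\varphi(\lambda_j)=f(\lambda_j)$,
$j=1,2$. By the Schwarz lemma $\Phi_\omega\circ\varphi$ is the identity. The
preceding argument, applied to $\varphi$, gives $\Psi_\omega\circ\varphi=Y$. By
\eqref{eq:inverse}, $\varphi$ is rational and $f=\varphi$ on $E_1$.

\step{3}{We have $f=\varphi$ on $E$.}

Let $\mu\in E$. The set
$\{\lambda:k(\varphi(\lambda),f(\mu))=\rho(\lambda,\mu)\}$ is semialgebraic and
contains $E_1$, so it has an interior point. By Lemma~\ref{lem:point},
$f(\mu)=\varphi(\mu)$. Theorem~\ref{thm:disc} follows.

\section{Proof of Theorem~\ref{thm:hyper}}

Clearly (c) implies (a) and (b). An isometry is continuous and a thin set is
nowhere dense in $V$, so (b)$\Rightarrow$(c) follows from
Theorem~\ref{thm:sets}. The proof of that theorem uses only
(a)$\Rightarrow$(c), which we now establish in three steps.

\step{1}{The map $f$ preserves the function $r$, and off $\cR$ its differential
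agrees with that of an element of $\cG$, up to a continuous unimodular factor.}

Since $f$ is an immersion, the points $z\in V$ with $z\notin\cR$ and
$f(z)\notin\cR$ are dense. At such points Lemma~\ref{lem:linear} gives
$r(f(z))=r(z)$. By continuity this holds on $V$.

Identify the Lie algebra $\mathfrak g$ of $\cG$ with the fields
\eqref{eq:killing}. Let $\mathfrak p\subset\mathfrak g$ be given by $t=0$, so
that $\mathfrak g=\mathfrak p+[\mathfrak p,\mathfrak p]$. The infinitesimal
action at $x_r$ is
\[
 Y\cdot x_r=(2c+2r\overline c,\,2itr).
\]
For $0<r<1$ it maps $\mathfrak g$ isomorphically onto $\CC\times i\RR$, and
$\mathfrak p$ onto $\CC\times\{0\}$. Hence $(\gamma,r)\mapsto\gamma(x_r)$ is a
local diffeomorphism of $\cG\times(0,1)$ onto $\GG\setminus\cR$. Near a point of
$V\setminus\cR$ we can therefore write
\[
 z=\alpha_z(x_r),\qquad f(z)=\beta_z(x_r),\qquad r=r(z),
\]
where $z\mapsto\alpha_z$ and $z\mapsto\beta_z$ are $C^1$ maps into $\cG$. Let
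$A_z,B_z$ be the differentials of $\alpha_z,\beta_z$ at $x_r$. By
Lemma~\ref{lem:linear},
\[
 B_z^{-1}df_zv=\varepsilon_z\bigl(\tau(z)A_z^{-1}v\bigr),\qquad v\in T_zV,
\]
where $\tau(z)\in\TT$ and $\varepsilon_z$ is one of the four maps
$(s,p)\mapsto(\pm s,p)$, $(\pm\overline s,\overline p)$. The pair
$(\varepsilon_z,\tau(z))$ is unique, because $\dim V\ge3$. By compactness it is
continuous in $z$. The four maps belong to $\cG$ and fix every $x_r$, so we may
absorb $\varepsilon_z$ into $\beta_z$.

\step{2}{Near each point of $V\setminus\cR$ the map $f$ agrees with an element of
$\cG$.}

Let $\vartheta_\alpha=\alpha^{-1}d\alpha$ and $\vartheta_\beta=\beta^{-1}d\beta$
be the pullbacks of the Maurer--Cartan form. Then
\[
 A_z^{-1}v=\vartheta_\alpha(v)\cdot x_r+(0,dr(v)),\qquad
 B_z^{-1}df_zv=\vartheta_\beta(v)\cdot x_r+(0,dr(v)),
\]
and consequently
\begin{equation}\label{eq:MC}
 (\tau-1)A_z^{-1}v=(\vartheta_\beta-\vartheta_\alpha)(v)\cdot x_r\in\CC\times i\RR.
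\end{equation}
If $\tau\equiv1$, then $\vartheta_\beta=\vartheta_\alpha$. In this case
$\beta_z\alpha_z^{-1}$ is locally constant, as required.

Suppose that $\tau\ne1$ on some open set. There \eqref{eq:MC} gives $\dim V=3$ and
\begin{equation}\label{eq:tangent}
 A_z^{-1}(T_zV)=(\tau-1)^{-1}(\CC\times i\RR)\supset\CC\times\{0\}.
\end{equation}
So the hypersurface $\{(\alpha_z,r(z))\}$ in $\cG\times(0,1)$ is tangent to the
left-invariant fields from $\mathfrak p$. By Peano's theorem on the hypersurface
and uniqueness in the ambient space, it is locally invariant under their flows.
Taking commutators of the flows, we see that it is tangent to all of
$\mathfrak g$. Thus $r$ is locally constant, $\alpha$ is a local diffeomorphism
into $\cG$, and $A_z^{-1}(T_zV)=\CC\times i\RR$. By \eqref{eq:tangent}, $\tau$ is
real. Hence $\tau=-1$ and $\vartheta_\beta=-\vartheta_\alpha$.

The local map $\psi:\alpha_z\mapsto\beta_z$ of $\cG$ therefore satisfies
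$\psi(g\exp Y)=\psi(g)\exp(-Y)$ for small $Y$. For $g_1,g_2$ near the identity we
get
\[
 \psi(g)(g_1g_2)^{-1}=\psi(gg_1g_2)=\psi(g)g_1^{-1}g_2^{-1}.
\]
This is impossible, because $\mathfrak g$ is not abelian.

\step{3}{The map $f$ agrees on $V$ with one element of $\cG$.}

Let $z\in V\cap\cR$. The differential of the real or the imaginary part of
$s^2-4p$ does not vanish on $T_zV$. So near $z$ the set $V\cap\cR$ lies in a
$C^1$ hypersurface of $V$, which cuts a neighborhood of $z$ into two connected
parts. By Step~2, $f$ equals $\gamma_+\in\cG$ on one part and $\gamma_-\in\cG$ on
the other. As $f$ is $C^1$, the maps $\gamma_\pm$ have the same value at $z$ and
the same differential on $T_zV$. Hence they are equal. Thus near every point of
$V$ the map $f$ agrees with a unique element of $\cG$. Since $V$ is connected,
(c) follows.

\section{Proof of Theorem~\ref{thm:sets}}

The main point is the following statement, in which only the distances between
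two different pieces are prescribed.

\begin{proposition}\label{prop:two}
Let $S_1,S_2\subset\GG$ be connected Nash submanifolds of dimension at least
three, and let $h_j:S_j\to\GG$ be Nash immersions such that
\[
 k(h_1(z),h_2(w))=k(z,w),\qquad z\in S_1,\ w\in S_2.
\]
Then $h_1$ and $h_2$ are restrictions of the same element of $\cG$.
\end{proposition}

We first prove two lemmas.

\begin{lemma}\label{lem:restriction}
Let $z\notin\cR$, let $W\subset T_z\GG$ be a real three-dimensional subspace, and
let $\Pi:\cT_z\to W^*$ be the restriction map.
\begin{enumerate}
\item[(i)] If $W$ is flat, then the critical set of $\Pi$ is a curve, on which
$\Pi$ is injective. Its image $C$ is a real algebraic set consisting of two
closed analytic curves $C_+$ and $-C_+$, and $\kappa(z;v)=\max_{\xi\in C}\xi(v)$
for $v\in W$.
\item[(ii)] If $W$ is not flat, then $\Pi$ has finitely many critical points. Its
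complexification $\widehat\Pi:(\CC^*)^2\to W^*\otimes\CC$ is a regular map, and
every point outside some algebraic curve is the only point in its fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $z=x_r$. If $W=\RR a_0\times\CC$, then in suitable coordinates
$\Pi(\eta,\omega)=(\Re(\eta a_0e(\omega)),\eta)$. For fixed $\eta$ the first
component has exactly two critical points, with values $\pm H_r(\eta a_0)\ne0$.
So $C=\{(y,\eta):|\eta|=1,\ y^2=H_r(\eta a_0)^2\}$, and (i) follows.

If $W$ is not flat, we multiply it by a unimodular constant to get
$W=\{(a,\alpha a+t):a\in\CC,\ t\in\RR\}$. Then
\[
 \Pi(\eta,\omega)=\bigl(\Re\eta,\ \eta(e(\omega)+\alpha)\bigr).
\]
At a critical point $\eta=\pm1$ and $\omega$ is critical for
$|e(\omega)+\alpha|^2$. This leaves at most eight points. With
$e^*(\omega)=r\omega^{-1}-\omega$ we have
\[
 \widehat\Pi(\eta,\omega)=\bigl(\tfrac12(\eta+\eta^{-1}),\
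 \eta(e(\omega)+\alpha),\ \eta^{-1}(e^*(\omega)+\overline\alpha)\bigr).
\]
Suppose that $(\eta',\omega')\ne(\eta,\omega)$ have the same image. Since
$re+e^*=(r^2-1)\omega$, we cannot have $\eta'=\eta$. So $\eta'=\eta^{-1}$. The
product $(e+\alpha)(e^*+\overline\alpha)$ takes the same value at $\omega$ and
$\omega'$, which leaves at most four $\omega'$ for each $\omega$. The equation
$\eta^2(e(\omega)+\alpha)=e(\omega')+\alpha$ then leaves finitely many $\eta$,
unless $e(\omega)=-\alpha$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:flat}
Let $m:D\to D'$ be an isometry between flat discs, and let $w,w'\notin\cR$,
$w\notin D$. If $k(z,w)=k(m(z),w')$ for all $z$ in a nonempty open subset of $D$,
then some $\gamma\in\cG$ satisfies $\gamma|_D=m$ and $\gamma(w)=w'$.
\end{lemma}

\begin{proof}
We may assume that $D=D'=D_0$, which we identify with $\DD$, and that $m$ is
holomorphic. Write $w=(s,p)$, so that $s\ne0$ and $s^2\ne4p$. By \eqref{eq:max},
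\[
 k((0,\lambda),w)=\max_{\omega\in\TT}\rho(\lambda,c_w(\omega)),\qquad
 c_w(\omega)=\frac{2p\omega-s}{\omega(2-s\omega)}.
\]
Where this function of $\lambda$ is differentiable, its value and gradient
determine the point of $c_w(\TT)$ farthest from $\lambda$. Hence, for almost
every $\lambda$ in the given open set, this point also belongs to
$m^{-1}(c_{w'}(\TT))$. If only finitely many points arose in this way, then
$k((0,\lambda),w)=\rho(\lambda,\mu)$ on an open set, for some $\mu$.
Lemma~\ref{lem:point} would give $w\in D_0$. So $m(c_w(\TT))\cap c_{w'}(\TT)$ is
infinite. In particular $c_{w'}$ is not constant, that is, $w'\notin D_0$.

Define $C_w=(c_w,c_w^*):\PP^1\to\PP^1\times\PP^1$, where
\[
 c_w^*(\omega)=\overline{c_w(1/\overline\omega)}
 =\frac{\omega(2\overline p-\overline s\omega)}{2\omega-\overline s},
\]
and put $m^*(y)=\overline{m(\overline y)}$. Two irreducible curves with
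infinitely many common points coincide. Therefore $(m,m^*)$ maps $C_w(\PP^1)$
onto $C_{w'}(\PP^1)$.

The function $c_w$ has exactly two poles, $0$ and $2/s$, both simple. We have
$C_w(0)=(\infty,0)$, while $c_w^*(2/s)\ne0$ because $|p|<1$. So $(\infty,0)$ has
the single unramified preimage $0$, and $C_w$ is birational onto its image.
By symmetry, $(0,\infty)$ has the single preimage $\infty$.

The map $(m,m^*)$ preserves the curve $\mathcal A=\{(x,1/x):x\in\PP^1\}$. Writing
$s=\beta+\overline\beta p$, we compute
\[
 1-c_wc_w^*=\frac{2(1-|p|^2)(2\omega-\beta\omega^2-\overline\beta)}
 {(2-s\omega)(2\omega-\overline s)}.
\]
If $2\omega=\beta\omega^2+\overline\beta$, then
$2p\omega-s=\beta(p\omega^2-1)$ and
$\omega(2-s\omega)=\overline\beta(1-p\omega^2)$. These do not vanish together, so
$c_w(\omega)=-\beta/\overline\beta\in\TT$. Thus $(0,\infty)$ is the only point of
$C_w(\PP^1)\cap\mathcal A$ whose first coordinate is in $\DD$. The same holds for
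$w'$, and hence $m(0)=0$.

Rotations of $D_0$ are induced by the automorphisms
$(s,p)\mapsto(\tau s,\tau^2p)$, so we may assume that $m$ is the identity. Then
$C_w$ and $C_{w'}$ are birational parametrizations of one curve. They differ by a
M\"obius map, which fixes $0$ and $\infty$. So $c_{w'}(\omega)=c_w(\nu\omega)$
for some $\nu\in\CC^*$. For $w'=(s',p')$ this gives $s'=\nu s=s/\nu$ and $p'=p$.
Thus $w'=(\pm s,p)$, and we take $\gamma(s,p)=(\pm s,p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
An element of $\cG$ is determined by its restriction to a hypersurface, so it is
enough to treat $\dim S_1=\dim S_2=3$. By analyticity we may replace the $S_j$ by
arbitrary connected semialgebraic open subsets. We can thus assume the following.
The $S_j$ and $S_j'=h_j(S_j)$ are embedded hypersurfaces that avoid $\cR$, and
$S_1\cap S_2=\varnothing$. The tangent spaces of each of these four hypersurfaces
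are all flat or all nonflat; we call the hypersurface flat or nonflat
accordingly. Finally, an extremal $\omega$ has been chosen as a Nash function on
$S_1\times S_2$, and likewise on $S_1'\times S_2'$.

Let $\xi(z,w)\in\cT_z$ and $\xi(w,z)\in\cT_w$ be the corresponding extremal
covectors. Let $\Pi_z:\cT_z\to T_z^*S_1$ and $\Pi_w:\cT_w\to T_w^*S_2$ be the
restriction maps. Put $\xi'(z,w)=\xi(h_1(z),h_2(w))$ and
$\Pi_z'=dh_1^*:\cT_{h_1(z)}\to T_z^*S_1$. The distance is analytic on
$S_1\times S_2$, and differentiating the hypothesis in $z$ gives
\begin{equation}\label{eq:covectors}
 \Pi_z\,\xi(z,w)=\Pi_z'\,\xi'(z,w).
\end{equation}
The derivative of either side in $w$ is the mixed Hessian $M$ of
$k|_{S_1\times S_2}$. Its rank is at most two, and we may assume that it is
constant. This rank does not change if we exchange the indices $1,2$, or replace
both $h_j$ by their inverses. We use these symmetries below.

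\step{1}{If $\operatorname{rank}M\le1$, then $S_1$ is flat and $h_1$ is the
restriction of an element of $\cG$.}

By Lemma~\ref{lem:restriction}, the critical set of $\Pi_z$ is nowhere dense.
Hence the map $w\mapsto\xi(z,w)\in\cT_z$ has rank at most one everywhere, since
otherwise $M$ would have rank two somewhere. Let $v\in T_wS_2$ lie in the kernel
of its differential. We claim that the tangent plane of $\cT_w$ at
$\xi(w,z)=\xi_{\eta,\omega}$ annihilates $v$.

Both $\omega$ and the direction from $\Phi_\omega(z)$ to $\Phi_\omega(w)$ are
stationary along $v$. So $d\Phi_\omega(w)v$ is tangent to the line through these
points, that is, $\xi_{i\eta,\omega}(v)=0$. Next put
$\psi(w,\theta)=\rho(\Phi_{e^{i\theta}}(z),\Phi_{e^{i\theta}}(w))$. We have
$\partial_\theta\psi=0$ at the chosen extremal. Differentiating this along $v$
gives $(\partial_\theta d_w\psi)(v)=0$. Now $\theta\mapsto d_w\psi$ is a curve in
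$\cT_w$ of the form $\xi_{\eta(\theta),e^{i\theta}}$. Its tangent vector and
$\xi_{i\eta,\omega}$ span the tangent plane of $\cT_w$, which proves the claim.

The kernel has dimension at least two, so $\xi(w,z)$ is a critical point of
$\Pi_w$. By Lemma~\ref{lem:surfaces}(i), it takes infinitely many values as $z$
runs through $S_1$. By Lemma~\ref{lem:restriction}(ii), $S_2$ is flat.

By symmetry all four hypersurfaces are flat. Moreover, for fixed $z$ the
covectors $\xi(z,w)$ and $\xi'(z,w)$ are critical points of $\Pi_z$ and $\Pi_z'$,
and they take infinitely many values. By \eqref{eq:covectors} and
Lemma~\ref{lem:restriction}(i), the curves $C,C'\subset T_z^*S_1$ of critical
values have infinitely many common points. A closed analytic curve that meets an
algebraic set in infinitely many points is contained in it. Since $C$ and $C'$
are symmetric about the origin, it follows that $C=C'$. Thus $dh_1$ preserves
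$\kappa$, and the implication (a)$\Rightarrow$(c) of Theorem~\ref{thm:hyper}
applies.

\step{2}{The proposition holds if one of the four hypersurfaces is flat.}

By symmetry, let $S_1$ be flat. It is then a union of open pieces of flat discs.
We first show that $dh_1$ maps their tangent lines isometrically onto tangent
lines of flat discs. If $\operatorname{rank}M\le1$, this follows from Step~1.

Let $\operatorname{rank}M=2$. Fix $z$, and let $v$ be a $\kappa$-unit vector
tangent to the flat disc at $z$. By \eqref{eq:norm}, $\xi(v)^2+\xi(iv)^2=1$ for
all $\xi\in\cT_z$. Put $v_1=dh_1(v)$ and $v_2=dh_1(iv)$. As $w$ varies,
$\xi'(z,w)$ covers an open subset of $\cT_{h_1(z)}$. By \eqref{eq:covectors} and
analyticity, $\xi(v_1)^2+\xi(v_2)^2=1$ on all of $\cT_{h_1(z)}$. After moving
$h_1(z)$ to a point $x_q$, this says that $|L_\omega v_1|=1$ and
$L_\omega v_2=\pm iL_\omega v_1$ for every $\omega$. So $v_1,v_2$ are vertical
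and orthonormal, as required.

Let $z\in S_1$, and let $D$ be the flat disc through $z$. Near $z$ in $D$, the map
$h_1$ is the restriction of an isometry $m$ of $D$ onto a flat disc. At most two
elements of $\cG$ extend $m$, because the pointwise stabilizer of $D_0$ consists
of the maps $(s,p)\mapsto(\pm s,p)$. By Lemma~\ref{lem:flat}, at each point of
$S_2\setminus D$ one of them agrees with $h_2$. So one of them, $\gamma$, agrees
with $h_2$ on an open subset of $S_2$, and hence on $S_2$. This shows that
$\gamma$ does not depend on $z$. Since $h_1(z)=m(z)=\gamma(z)$, we are done.

\step{3}{The proposition holds if all four hypersurfaces are nonflat.}

By Step~1, $\operatorname{rank}M=2$. Fix $z\in S_1$. By \eqref{eq:covectors}, the
images of $\Pi_z$ and $\Pi_z'$ have a piece of a real surface in common. Hence
the images of their complexifications are dense in the same irreducible complex
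surface. By Lemma~\ref{lem:restriction}(ii), each point of this surface outside a
curve has exactly one preimage under $\widehat\Pi_z'$. If the point is real, its
preimage is fixed by $(\eta,\omega)\mapsto(1/\overline\eta,1/\overline\omega)$,
so it lies in $\TT^2$. Thus $\Pi_z$ maps a dense subset of $\cT_z$ into the image
of $\Pi_z'$. By compactness and symmetry, the two images are equal. Therefore
$dh_1$ preserves $\kappa$, and by (a)$\Rightarrow$(c) of Theorem~\ref{thm:hyper}
the map $h_1$ is the restriction of some $\gamma\in\cG$.

Composing both maps with $\gamma^{-1}$, we may assume that $h_1$ is the identity.
Then $\Pi_z'=\Pi_z$. The map $w\mapsto\xi(z,w)$ is a submersion. So for a dense
set of $w$ its value is the only point in its fibre under $\Pi_z$, and
\eqref{eq:covectors} gives $\xi(z,w)=\xi'(z,w)$. By continuity this holds for all
$z$ and $w$. For fixed $w$, the pairs $(z,w)$ and $(z,h_2(w))$ therefore have the
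same distance and a common extremal covector for every $z\in S_1$. By
Lemma~\ref{lem:surfaces}(iii), $h_2(w)=w$.
\end{proof}

We can now prove Theorem~\ref{thm:sets}. Let $P,Q$ be the projections of
$\GG\times\GG$ onto its factors, and let $\cI$ consist of the sets whose image
under $P$ is thin. Let $E_1,E_2\subset E$ be sets that are not thin, and let
$Z_j$ be a hull of the graph of $f|_{E_j}$. The generic rank of $P$ on $Z_j$ is
at least three. By Lemma~\ref{lem:hull}(ii) there are nonempty open sets
$U_j\subset Z_j$, on which $P$ and $Q$ have their generic ranks, such that
\[
 k(Qx,Qy)=k(Px,Py),\qquad x\in U_1,\ y\in U_2.
\]
If $Q$ were constant on an arc in $U_1$, the images of the points of this arc
under $P$ would all have the same distance function on $P(U_2)$. This contradicts
Lemma~\ref{lem:surfaces}(iv). So $Q$ is an immersion on $U_1$, and similarly on
$U_2$. In particular its rank is at least three, and the same argument shows that
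$P$ is an immersion on both sets. After shrinking, the $U_j$ are graphs of maps
$h_j$ as in Proposition~\ref{prop:two}. Hence, for some $\gamma\in\cG$, we have
$Q=\gamma\circ P$ on $U_1$ and $U_2$, and by analyticity on $Z_1$ and $Z_2$.

We have shown that one element of $\cG$ agrees with $f$ both on a nonthin subset
of $E_1$ and on a nonthin subset of $E_2$. Two elements of $\cG$ that agree on a
nonthin set are equal, since their coincidence set is semialgebraic and so
contains a piece of a hypersurface. Take $E_1=E_2=E$ to obtain $\gamma$. If
$E'=\{z\in E:f(z)\ne\gamma(z)\}$ were not thin, we could take $E_1=E\setminus E'$
and $E_2=E'$. The resulting element would equal $\gamma$ and would agree with $f$
at a point of $E'$, which is absurd. This proves the first assertion, including
uniqueness.

For the second assertion we may assume that $\gamma$ is the identity. Let
$w\in E$. The semialgebraic set $\{z:k(z,w)=k(z,f(w))\}$ contains $E\setminus E'$.
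So it has dimension four and contains an open set. At almost every point $z$ of
this open set, the pairs $(z,w)$ and $(z,f(w))$ have a common extremal covector.
By Lemma~\ref{lem:surfaces}(iii), $f(w)=w$. The proof of Theorem~\ref{thm:sets},
and with it that of Theorem~\ref{thm:hyper}, is complete.

\section{Examples}\label{sec:examples}

\noindent\emph{Theorem~\ref{thm:disc} fails on curves.}
Put $f(\lambda)=\pi(\lambda,\overline\lambda)$. Let $\ell$ be a hyperbolic line
disjoint from $(-1,1)$, let $\sigma_\ell$ be the reflection in $\ell$, and put
$m(\lambda)=\overline{\sigma_\ell(\lambda)}$. This automorphism of $\DD$ has a
fixed point $\overline\omega\in\TT$. Set
$\varphi_\ell(\lambda)=\pi(\lambda,m(\lambda))$. By \eqref{eq:mean},
$\Phi_\omega\circ\varphi_\ell\in\Aut(\DD)$, so $\varphi_\ell$ is a complex
geodesic, of a type known from \cite{PZ}. It agrees with $f$ exactly on $\ell$.
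Hence $f$ is an isometry on every set $E$ such that the line through any two
points of $E$ misses $(-1,1)$.

Step~2 of the proof of Theorem~\ref{thm:disc} shows that a complex geodesic is
determined by its values at two points. So if such a set $E$ is not contained in
a hyperbolic line, then $f|_E$ is not the restriction of a complex geodesic.
Since $\sigma\circ f=f$, it is not of the form $\varphi(\overline\lambda)$ either.

Now let $\lambda_0$ be a point of a Lipschitz graph in $\DD$. The chords of the
graph avoid a double cone of directions. Choose a hyperbolic line $\ell_0$ so far
away that it is seen from $\lambda_0$ strictly inside this cone. Then every line
through two points of the graph close to $\lambda_0$ misses $\ell_0$. After an
automorphism that takes $\ell_0$ to $(-1,1)$, the construction applies to the
part of the graph near $\lambda_0$.

\medskip
\noindent\emph{Theorems~\ref{thm:hyper} and~\ref{thm:sets} fail on surfaces.}
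The map $(2\lambda,\lambda^2)\mapsto(0,\lambda)$ from $\cR$ onto $D_0$ preserves
$k$ and $\kappa$. Every element of $\cG$ preserves $\cR$, so it agrees with this
map at one point at most.

\medskip
\noindent\emph{The exceptional set in Theorem~\ref{thm:sets} can be nonempty.}
Let $w\ne w'$ and $B=\{z:k(z,w)=k(z,w')\}$. This semialgebraic set separates $w$
from $w'$, so it is not thin. The map that fixes every point of $B$ and sends $w$
to $w'$ is an isometry of $B\cup\{w\}$. It is not the restriction of an element
of $\cG$.

\end{document}
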